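\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Pic}{\operatorname{Pic}}
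\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\lGIT}{\backslash\!\backslash}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[lem]{Remark}

\title{The quotient of a tame product of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix a simply connected semisimple group $G$ over $\C$ and an automorphism $\theta$ of $G$ with $\theta^m=1$. The fixed subgroup $H=G^\theta$ is connected and reductive \cite{St2}. The case $m=1$, $H=G$, is allowed. Given parabolic subgroups $P_1,\dots,P_s$ of $G$, put
$$X=G/P_1\times\dots\times G/P_s.$$
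We want to describe the semi-invariants and the GIT quotients of the action of $H$ on $X$.

Two groups of results serve as models. The first concerns involutions. Kostant and Rallis \cite{KR} and Richardson \cite{Ri} described the quotients of $\Lie G/\Lie H$ and of $G/H$ by $H$ in terms of a reflection group. De Concini, Kannan and Maffei \cite{DKM} extended this to the projective embeddings of $G/H$. They found that the quotient is a toric variety modulo the restricted Weyl group, whatever the ample spherical line bundle, and that the semi-invariants in the Cox ring of the wonderful compactification form a polynomial ring.

The second concerns $H=G=SL_n$, where a point of $X$ is a representation of a star shaped quiver. There are finitely many orbits if the star is a Dynkin diagram (see \cite{MWZ}). If it is a Euclidean diagram the orbits can still be classified \cite{Na,DF}, the semi-invariants form a complete intersection by a theorem of Skowro\'nski and Weyman \cite{SW}, and the moduli spaces are built from projective spaces \cite{DL}. The proofs rest on the decomposition into indecomposable modules, which is not available for a general reductive group. For the other groups, research has concentrated on the cases with finitely many orbits (see \cite{BDEK} and the survey \cite{FN}) and on double flag varieties of complexity at most one \cite{Po}.

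We show that the Euclidean case has a counterpart for every $G$ and every $\theta$. Choose integers $p_i\geq2$ such that the unipotent radical of $P_i$ is nilpotent of class less than $p_i$, and set
\begin{equation}\label{eq:chi}
\chi=\frac2m-\sum_{i=1}^s\Bigl(1-\frac1{p_i}\Bigr).
\end{equation}
Our main result (Theorem \ref{teo:main}) says that, if $\chi\geq0$, the ring of $H$ semi-invariants in the Cox ring of $X$ is a complete intersection. Moreover there is a product $M$ of weighted projective spaces such that every nonempty GIT quotient of $X$ by $H$ is the product of some of the factors of $M$. The variety $M$ is the quotient of a vector space by a complex crystallographic reflection group, which takes the place of the restricted Weyl group. If $\chi>0$ there are finitely many orbits and the ring is polynomial.

For $H=G$ the equality $\chi=0$ holds for the types $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. The theorem therefore applies to any four cominuscule varieties, to any three isotropic Grassmannians and to any three adjoint varieties of a simple group. It gives the corresponding tensor product multiplicities as numbers of monomials of a given weighted degree (Corollary \ref{cor:mult}). For $m=2,3,4$ the types with $\chi=0$ are $(2,2)$, $(3)$ and $(2)$. The first of these includes the completion $G/P\times G/P^-$ of a Hermitian symmetric variety, which is one of the embeddings treated in \cite{DKM}.

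We also prove that for $H=G$ the condition is exactly the right one. For every type with $\chi<0$, both conclusions fail for a suitable $G$ (Theorem \ref{teo:wild}). So the division into finite, tame and wild types has the same form for all semisimple groups together as it has for quivers.

The proof realizes $[X/H]$ as an open substack of a stack of equivariant torsors on a curve of genus at most one. For $SL_n$ this point of view is due to Geigle and Lenzing \cite{GL}. In genus one the stack is locally modelled on the graded Lie algebras of Vinberg \cite{Vi}, just as the stack of ordinary bundles is modelled on adjoint representations (compare \cite{LN}). The central point is that no divisor is contracted by the quotient map, including the divisors of unstable torsors. This has two uses. It shows that our crystallographic group is generated by reflections, by an argument modelled on that of Panyushev for linear actions \cite{Pa}. It also gives a presentation of the semi-invariants similar to the one of Hausen and S\"u\ss\ for torus actions \cite{HS}. Along the way we extend Looijenga's theorem on $G$ bundles over an elliptic curve \cite{Lo,FM} to equivariant torsors (Theorem \ref{teo:Loo}).

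To recognize weighted projective spaces we use the conjecture of Bernstein and Schwarzman \cite{BS}, proved by Rains \cite{Ra}. His proof is case by case and partly computational; the rest of our argument uses no classification. We work only in characteristic zero, and we do not compute the weights of $M$.

\section{Preliminaries}

This section collects the known results on which the proofs depend. A point of a stack means an isomorphism class of $\C$ points.

\subsection{Graded Lie algebras}
Let $K$ be a connected reductive group, $\gamma$ an automorphism with $\gamma^k=1$, and $\zeta$ a primitive $k$-th root of unity. Let $\fk_1$ be the $\zeta$ eigenspace of $\gamma$ in $\Lie K$ and let $K_0=(K^\gamma)^\circ$. A \emph{Cartan subspace} is a maximal subspace $\fc\subset\fk_1$ consisting of commuting semisimple elements.

\begin{teo}[Vinberg \cite{Vi}]\label{teo:Vinberg}
The quotient $K_0\lGIT\fk_1$ has dimension $\dim\fc$. The quotient map is equidimensional and each of its fibres contains finitely many orbits.
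\end{teo}

The same then holds for any group acting linearly on $\fk_1$ with identity component $K_0$ and finitely many components.

\subsection{Crystallographic groups}
A \emph{crystallographic group} is a discrete cocompact group $W$ of complex affine isometries of a Hermitian vector space $\fc$. Its translations form a lattice of finite index. We always assume that the quotient of $\fc$ by this lattice is an abelian variety, so that $\fc/W$ is a normal projective variety. A \emph{reflection} is a nontrivial element fixing an affine hyperplane pointwise.

\begin{teo}[Rains \cite{Ra}, main theorem of \S2.1]\label{teo:Rains}
If $W$ is generated by reflections and its linear part is irreducible, then $\fc/W$ is a weighted projective space.
\end{teo}

\begin{cor}\label{cor:Rains}
If $W$ is generated by reflections, then $\fc/W$ is a product of weighted projective spaces.
\end{cor}

\begin{proof}
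The linear part of $W$ is a finite reflection group. Write $\fc$ as the orthogonal sum of its fixed space $\fc_0$ and of its nontrivial irreducible summands $\fc_1,\dots,\fc_q$. Each reflection of $W$ acts on one of $\fc_1,\dots,\fc_q$ and is the identity on the other summands. Hence $W=W_1\times\dots\times W_q$, and $\fc_0=0$ by cocompactness. Apply the theorem to each $W_k$.
\end{proof}

\subsection{Equivariant torsors}\label{ssec:torsors}
Let $E$ be a smooth connected projective curve with a faithful action of a finite group $\Gamma$. Let $\cG$ be a reductive group scheme over $E$, with connected fibres and a compatible action of $\Gamma$. We write $\cB_\cG$ for the stack of $\Gamma$ equivariant $\cG$ torsors. It is smooth and locally of finite type. At a point $\xi$ its tangent space is $H^1(E,\ad\xi)^\Gamma$ and its stabilizer is $\Aut(\xi)^\Gamma$, where $\Aut(\xi)$ is the automorphism group of the underlying torsor. Replacing $\cG$ by the group scheme of automorphisms of $\xi$ does not change the stack and makes $\xi$ trivial. We call this \emph{twisting by $\xi$}.

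A torsor is \emph{semistable} if the vector bundle $\ad\xi$ is semistable. These torsors form an open substack $\cB_\cG^{ss}$.

Suppose now that $E$ has genus one. In this subsection and in the next section, $G$ denotes a fibre of $\cG$ and may be any connected reductive group. Choose an origin and pull $\cG$ back along multiplication by a sufficiently divisible integer. This first kills its outer monodromy, which is finite, and then the obstruction in $H^2(E,Z(G_{sc}))$ to lifting its $G_{ad}$ torsor. The lifts of the elements of $\Gamma$ to the covering form a finite group with the same quotient stack. So we may assume that $\cG$ is the automorphism group scheme of a $G$ bundle. The underlying torsors are then parametrized by $\Bun_G(E)$, with the same adjoint bundles.

The forgetful map $\cB_\cG\to\Bun_G(E)$ is affine and of finite type, since an equivariant structure is a finite collection of isomorphisms subject to closed conditions. Each component of $\Bun_G^{ss}(E)$ is of finite type and has a proper good moduli space \cite[Theorem 8.1]{AHH}. By \cite[\S4]{Al}, each connected component $\cN$ of $\cB^{ss}_\cG$ therefore has a good moduli space
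$$\pi:\cN\to M,$$
and $M$ is normal, irreducible, separated and of finite type.

Each fibre of $\pi$ contains a unique closed point $\xi$. By the slice theorem \cite[Theorems 1.2 and 4.12]{AHR}, \'etale locally on $M$ near $\pi(\xi)$ the map $\pi$ is isomorphic to
\begin{equation}\label{eq:slice}
[T/\Aut(\xi)^\Gamma]\longrightarrow \Aut(\xi)^\Gamma\lGIT T,\qquad T=H^1(E,\ad\xi)^\Gamma,
\end{equation}
near the image of the origin.

\section{Equivariant torsors in genus one}\label{sec:ell}

Throughout this section $E$ has genus one. We attach a quotient $\fc/W$ to each component of $\cB_\cG$ and determine how the divisors of the component map to it.

\subsection{Semistable torsors}
We begin by identifying the local models \eqref{eq:slice}.

\begin{lem}\label{lem:closed}
Let $\xi$ be a closed point of $\cB_\cG^{ss}$. Then $\ad\xi$ is a direct sum of line bundles of degree zero, the group $\Aut(\xi)^\circ$ is reductive, and
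$$H^1(E,\ad\xi)=\Lie\Aut(\xi)\otimes H^1(E,\cO_E).$$
\end{lem}

\begin{proof}
By Atiyah's classification \cite{At}, the semistable vector bundles of degree zero form a Tannakian category with group $\Ga\times\Delta$, where $\Delta$ is diagonalizable with character group $\Pic^0(E)$. So the adjoint $G_{ad}$ bundle of $\xi$ is induced by a homomorphism $\rho:\Ga\times\Delta\to G_{ad}$.

Let $e\in\fg$ be the nilpotent element $d\rho(1)$. Let $\lambda$ be a Jacobson--Morozov cocharacter of $[G,G]$ for $e$. The parabolic subgroup defined by $\lambda$ contains the centralizer of $e$, so it contains the image of $\rho$. We obtain a reduction of $\xi$ to this parabolic subgroup, and a degeneration $[\mathbb A^1/\Gm]\to\Bun_G(E)$ of $\xi$ to the associated Levi bundle $\xi_0$ (see \cite[\S1]{He2}).

The corresponding filtration of $\ad\xi$ is the weight filtration of the nilpotent endomorphism defined by $\Lie\Ga$. This endomorphism is canonical up to a scalar, so the filtration is preserved by $\Gamma$. The degeneration depends functorially on the filtration, and hence takes place in $\cB_\cG$. Since $e$ acts trivially on the associated graded of $\fg$, the bundle $\ad\xi_0$ is a sum of line bundles of degree zero. In particular $\xi_0$ is semistable. As $\xi$ is closed, $\xi\simeq\xi_0$.

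Thus $e=0$. Evaluation at a point of $E$ identifies $H^0(E,\ad\xi)$ with $\fg^{\rho(\Delta)}$. So $\Aut(\xi)^\circ$ is isogenous to the connected centralizer of $\rho(\Delta)$, which is reductive. The last assertion holds because a nontrivial line bundle of degree zero has no cohomology.
\end{proof}

\begin{prp}\label{prp:ss}
Let $\pi:\cN\to M$ be the good moduli space of a connected component of $\cB_\cG^{ss}$.
\begin{enumerate}[\indent i)]
\item The map $\pi$ is equidimensional and each fibre has finitely many points.
\item There is a crystallographic group $W$ acting on a vector space $\fc$ such that $M\simeq\fc/W$.
\end{enumerate}
\end{prp}

\begin{proof}
Let $\xi$ be a closed point of $\cN$. Let $\Gamma_0$ be the kernel of the action of $\Gamma$ on the line $H^1(E,\cO_E)$. Then $\Gamma/\Gamma_0$ is cyclic, of order $k$ say, and a generator $\gamma$ acts on this line by a primitive $k$-th root of unity $\zeta^{-1}$. The group $K=(\Aut(\xi)^{\Gamma_0})^\circ$ is reductive. By Lemma \ref{lem:closed}, the space $T$ in \eqref{eq:slice} is $\fk_1\otimes H^1(E,\cO_E)$, and the identity component of $\Aut(\xi)^\Gamma$ is $K_0$. Theorem \ref{teo:Vinberg} now gives $i)$. It also gives $\dim M=\dim\fc$ for a Cartan subspace $\fc\subset\fk_1$.

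To prove $ii)$ we first map an abelian variety to $M$. Let $S$ be the smallest torus in $K$ whose Lie algebra contains $\fc$. It is stable under $\Gamma$, and $\Lie S\cap\fk_1=\fc$ by the maximality of $\fc$. The group $\Gamma$ acts on the abelian variety $J=\Pic^0(E)\otimes X_*(S)$ of $S$ torsors of degree zero. Put $A=(J^\Gamma)^\circ$. Its Lie algebra is $\fc\otimes H^1(E,\cO_E)$, which we identify with $\fc$.

Take a Poincar\'e $S$ torsor on $E\times A$, and let $\Gamma$ act on $E$ and $S$ but not on $A$. The product of the $\Gamma$ translates of this torsor is equivariant, and its class at $a\in A$ is $|\Gamma|a$. Twisting $\xi$ by it through $S\subset\Aut(\xi)$, we get a family of equivariant torsors $\xi_a$ whose member at the origin is $\xi$. Write $\ad\xi=\bigoplus\ell_j$, where $\ell_j$ is a line bundle on which $S$ acts by a character $\alpha_j$. Then
$$\ad\xi_a=\bigoplus\ell_j\otimes\alpha_j(|\Gamma|a).$$
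So each $\xi_a$ is semistable, and we have a morphism $f:A\to M$.

To $\xi'\in\cN$ associate the Jordan--H\"older factors of $\ad\xi'$, together with the line bundles $\eta(\xi')\otimes\eta(\xi)^{-1}$ for $\eta$ in a basis of the character group of $G$. This defines a morphism from $\cN$ to some $\Sym^n\Pic^0(E)$, and it factors through $M$. The characters $\alpha_j$ and $\eta|_S$ have a finite common kernel. Hence the composite $A\to\Sym^n\Pic^0(E)$ is finite, and so is $f$. Since $\dim A=\dim M$, the map $f$ is surjective.

Write $\Pic^0(E)=\C/\Lambda$ and $\Omega=\Lambda^n\rtimes\mathfrak S_n$. Denote also by $f$ the composite $\fc\to A\to M$. The formulas above give an injective affine map $\iota:\fc\to\C^n$ such that
\begin{equation}\label{eq:iota}
f(a)=f(b)\quad\Longrightarrow\quad\iota(b)\in\Omega\,\iota(a).
\end{equation}
Let $W$ be the group of affine automorphisms $w$ of $\fc$ with $fw=f$. Let $U\subset M$ be a smooth dense open set over which $f$ is \'etale.

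Suppose $f(a)=f(b)\in U$. There is a germ of biholomorphism $\varphi$ with $\varphi(a)=b$ and $f\varphi=f$. By \eqref{eq:iota} and the countability of $\Omega$, there is one $\omega\in\Omega$ with $\iota\varphi=\omega\iota$. So $\varphi$ is affine, and by analytic continuation it extends to an element of $W$. Therefore $W$ acts simply transitively on the fibres of $f$ over $U$, and it consists of isometries for the metric induced by $\iota$. It contains the lattice of $A$ with index $\deg(A\to M)$, so it is crystallographic. Finally $\fc/W\to M$ is finite and birational, and $M$ is normal, so this map is an isomorphism.
\end{proof}

\subsection{Unstable torsors}
A component of $\cB_\cG$ may contain no semistable torsor. Even when it does, the unstable locus may contain divisors. The next lemma deals with both difficulties.

\begin{lem}\label{lem:strata}
The stack $\cB_\cG$ is a locally finite disjoint union of smooth connected locally closed substacks $\cS$ with the following properties.
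\begin{enumerate}[\indent i)]
\item There are an equivariant reductive group scheme $\cL$, a connected component $\cN$ of $\cB_\cL^{ss}$, and a smooth morphism $\cS\to\cN$ which is bijective on points.
\item For each $\xi\in\cS$ there is a cocharacter of $\Aut(\xi)^\Gamma$ which has no zero weight on the normal space to $\cS$ at $\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
The $G$ bundles of a given Harder--Narasimhan type form a locally closed substack of $\Bun_G(E)$. It is isomorphic to the stack of bundles under the corresponding parabolic subgroup which have the given degree and a semistable Levi bundle \cite{Be,Sc}. We take for the $\cS$ the connected components of the preimages of these substacks.

Twist by a point of $\cS$. The canonical reduction becomes a $\Gamma$ stable parabolic subgroup scheme $\cP\subset\cG$. Let $\cU$ be its unipotent radical and let $\cL=\cP/\cU$. Then $\cS$ is the component containing the trivial torsor in the stack of equivariant $\cP$ torsors whose $\cL$ torsor is semistable. In particular $\cS$ is smooth.

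Let $\xi$ be such a $\cP$ torsor. The twisted group $\cU_\xi$ is an iterated extension of vector bundles whose Harder--Narasimhan slopes are all positive. These bundles have no $H^2$, and since the genus is one they have no $H^1$. The first vanishing shows that $\cS$ maps smoothly onto a component $\cN$ of $\cB_\cL^{ss}$. The second shows that every equivariant $\cU_\xi$ torsor is trivial, so that this map is injective on points.

The Levi subgroups of $\cP_\xi$ form an equivariant $\cU_\xi$ torsor, so one of them is $\Gamma$ stable. The sum of the coroots of the unipotent radical is a central cocharacter of this Levi subgroup. It is invariant under $\Gamma$, and so it defines a cocharacter of $\Aut(\xi)^\Gamma$. Its weights on $\Lie\cG_\xi/\Lie\cP_\xi$ are negative. The normal space to $\cS$ is $H^1(E,\Lie\cG_\xi/\Lie\cP_\xi)^\Gamma$, and $ii)$ follows.
\end{proof}

Fix a connected component $\cB$ of $\cB_\cG$. It is irreducible, so it has a unique open stratum $\cS$. Composing $\cS\to\cN$ with the map of Proposition \ref{prp:ss} for $\cL$, we get
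$$\pi:\cS\longrightarrow M=\fc/W.$$
We regard $\pi$ as a rational map on $\cB$. Since $M$ is projective, it is defined at the generic point of every divisor.

\begin{prp}\label{prp:div}
The map $\pi$ identifies $\C(M)$ with the field $\C(\cB)$ of rational functions on $\cB$. Every prime divisor of $\cB$ dominates either $M$ or a prime divisor of $M$.
\end{prp}

\begin{proof}
Regular functions descend along $\cS\to\cN$, because this map is smooth and bijective on points. So $\pi_*\cO_\cS=\cO_M$. The fibres of $\pi$ have finitely many points, so any $\phi\in\C(\cB)$ is algebraic over $\C(M)$. Then $\phi$ is integral over $\cO(U)$ for some dense affine open set $U\subset M$. As $\cS$ is normal, $\phi$ is regular on $\pi^{-1}(U)$, and hence $\phi\in\cO(U)$.

Let $D$ be a prime divisor. If $D$ meets $\cS$, the second assertion follows from the equidimensionality of $\pi$. Otherwise the generic point of $D$ lies in a stratum of codimension one. Let $N$ be the normal bundle of this stratum. Suppose that some $\phi\in\C(M)^*$ has order $r\neq0$ along $D$. Its leading coefficient is a nonzero rational section of $N^{-r}$. The value of this section at a general point $\xi$ is a nonzero vector fixed by $\Aut(\xi)^\Gamma$, which contradicts Lemma \ref{lem:strata} $ii)$. So the valuation of $D$ is trivial on $\C(M)$, and $D$ dominates $M$.
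\end{proof}

\subsection{Reflections}
We call a connected stack \emph{simply connected} if all its finite \'etale coverings are trivial.

\begin{prp}\label{prp:refl}
Suppose that $\cB$ contains a nonempty simply connected open substack $\cY$. Then $W$ is generated by reflections, and $M$ is a product of weighted projective spaces.
\end{prp}

\begin{proof}
The quotient of $W$ by the normal subgroup generated by its reflections is finitely generated and virtually abelian. If it is nontrivial, there is a proper normal subgroup $W'\subset W$ of finite index containing all the reflections. Put $M'=\fc/W'$. The covering $M'\to M$ has degree $[W:W']>1$. It is unramified in codimension one, so it is \'etale over an open set $M^\circ$ whose complement has codimension at least two.

By Proposition \ref{prp:div}, $\pi$ defines a morphism $\cY^\circ\to M^\circ$, where $\cY^\circ$ is open in $\cY$ with complement of codimension at least two. By purity of the branch locus, $\cY^\circ$ is simply connected. So this morphism lifts to $M'$, and
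$$\C(M)\subset\C(M')\subset\C(\cB)=\C(M).$$
This is a contradiction. The last assertion is Corollary \ref{cor:Rains}.
\end{proof}

The following consequence is not needed for flag varieties. For trivial $\Gamma$ and constant $\cG$ it is Looijenga's theorem.

\begin{teo}\label{teo:Loo}
If the fibres of $\cG$ are semisimple and simply connected, the moduli space of each connected component of $\cB_\cG^{ss}$ is a product of weighted projective spaces.
\end{teo}

\begin{proof}
It is enough to show that each component $\cB$ of $\cB_\cG$ is simply connected. After twisting, $\cB$ contains the trivial torsor. Let $q:E\to C=E/\Gamma$ be the quotient map and let $\cH=(q_*\cG)^\Gamma$. This is a parahoric group scheme with simply connected generic fibre, and $\cB$ is a component of $\Bun_\cH(C)$ (see \cite{BaS,Da} and the proof of Lemma \ref{lem:open} below).

Over $\C(C)$ the group $\cH$ is quasi-split \cite{St1}. Being simply connected, its group of rational points is generated by unipotent elements \cite[Lemma 64]{St3}. These are divisible, so $\cH(\C(C))$ has no nontrivial finite quotient.

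For a finite set $\Sigma\subset C$, let $\Gr_\Sigma$ be the space of $\cH$ torsors trivialized outside $\Sigma$. It is a product of affine flag varieties, and it is connected \cite{PR}. It is an increasing union of Schubert varieties. These are images of Bott--Samelson varieties under maps with connected fibres, so they are simply connected.

Let $\cB'\to\cB$ be a connected finite Galois \'etale covering with group $\Phi$, and fix a point over the trivial torsor. The maps $\Gr_\Sigma\to\cB$ then lift uniquely to $\cB'$, compatibly with the enlargement of $\Sigma$. For large $\Sigma$, an element $g\in\cH(\C(C))$ acts on $\Gr_\Sigma$ by changing the trivialization, and it changes the lift by an element of $\Phi$. This defines a homomorphism $\cH(\C(C))\to\Phi$, which must be trivial.

Fix $x\in C$, and let $Z$ be the image of $\Gr_{\{x\}}$ in $\cB'$. The $\Phi$ translates of $Z$ cover $\cB'$ by the uniformization theorem \cite{He1}. They are pairwise disjoint, because every isomorphism between the torsors underlying two points of $\Gr_{\{x\}}$ comes from an element of $\cH(C\smallsetminus\{x\})$. Now $Z$ is a countable union of constructible sets and $\cB'$ is irreducible. So one translate, and hence each translate, contains a dense open substack. Therefore $\Phi$ is trivial.
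\end{proof}

\section{The quotient of a product of flag varieties}\label{sec:main}

We return to the notation of the introduction. The Cox ring of $X$ is
$$R(X)=\bigoplus_{L\in\Pic X}H^0(X,L).$$
Let $R\subset R(X)$ be the span of the $H$ semi-invariants. It is graded by the group of $H$ linearized line bundles, and its component of degree $L$ is $H^0(X,L)^H$. For an ample linearized $L$ we put
$$H\lGIT_LX=\Proj\bigoplus_{n\geq0}H^0(X,L^n)^H.$$

\begin{teo}\label{teo:main}
Assume that the number $\chi$ in \eqref{eq:chi} is nonnegative. There is a product $M=M_1\times\dots\times M_q$ of weighted projective spaces, with $\C(M)=\C(X)^H$, such that the following hold.
\begin{enumerate}[\indent i)]
\item The variety $M$ is the quotient of a vector space by a crystallographic group generated by reflections.
\item The ring $R$ is a complete intersection. More precisely, let $\C[y]$ be the Cox ring of $M$, which is a polynomial ring. Then
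$$R\simeq\C[y][x_D:D\in\cD]\Big/\Bigl(f_F-\prod_{D\in\cD_F}x_D^{e_D}:F\in\cF\Bigr).$$
Here $\cF$ is a finite set of prime divisors of $M$, with equations $f_F\in\C[y]$. The $\cD_F$ are disjoint nonempty subsets of a finite set $\cD$, and the $e_D$ are positive integers.
\item For every ample linearized line bundle $L$ admitting semistable points, $H\lGIT_LX$ is isomorphic to the product of some of the factors $M_k$.
\end{enumerate}
If $\chi>0$, then $H$ has finitely many orbits in $X$, the variety $M$ is a point, and $R$ is a polynomial ring.
\end{teo}

We first relate $X$ to equivariant torsors. We then show that $ii)$ and $iii)$ follow from the behaviour of divisors under the quotient map.

\subsection{Flags as equivariant torsors}
In this subsection we assume that $s\geq3$ if $m=1$, and that $s\geq1$ otherwise.

Let $\mu_m$ act on $C=\PP^1$ by rotations and on $G$ through $\theta$. Choose points $z_1,\dots,z_s\in\C^*$ in distinct orbits. Give $C/\mu_m$ the orbifold structure of order $m$ at $0$ and $\infty$, and of order $p_i$ at the image of $z_i$. This orbifold has at least three cone points, so it has a finite Galois covering by a curve \cite{Fo}. We may take this covering to factor through $C$.

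We obtain a map $q:E\to C$ whose ramification index is $p_i$ over $\mu_mz_i$ and one elsewhere, and such that $E\to C/\mu_m$ is Galois. Let $\Gamma$ be its Galois group and $\Gamma_1$ the kernel of $\Gamma\to\mu_m$. The Riemann--Hurwitz formula gives
\begin{equation}\label{eq:RH}
2-2g(E)=|\Gamma|\,\chi.
\end{equation}

The next construction is the usual passage from parabolic to equivariant bundles \cite{TW,BaS}.

\begin{lem}\label{lem:open}
There is an equivariant semisimple simply connected group scheme $\cG$ over $E$ such that $[X/H]$ is an open substack of $\cB_\cG$.
\end{lem}

\begin{proof}
Let $\omega_i$ be a cocharacter of $G_{ad}$ whose grading satisfies $\Lie P_i=\bigoplus_{j\geq0}\fg_j$, with the nilradical generated by $\fg_1$. The largest $j$ with $\fg_j\neq0$ is the nilpotency class. So $\fg_j=0$ for $j\geq p_i$.

At a point of $E$ over $z_i$, choose a formal parameter $u$ such that $t=u^{p_i}$ is a parameter on $C$. Modify the constant group scheme $G\times E$ at this point by taking the integral model
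$$\omega_i(u)^{-1}\,G_{\C[[u]]}\,\omega_i(u).$$
This model is preserved by the stabilizer of the point. We transport it by $\Gamma$ to the rest of the orbit. Doing so for every $i$ defines $\cG$.

The group scheme $\cH=(q_*\cG)^{\Gamma_1}$ over $C$ is smooth, affine and $\mu_m$ equivariant. It equals $G$ away from the orbits of the $z_i$. Its group of $\C[[t]]$ points at $z_i$ is the stabilizer of the point $\omega_i/p_i$ of the building of $G(\C((t)))$. The roots of $P_i$ take values in $[0,1)$ at this point, so the stabilizer is
$$\{g\in G(\C[[t]]):g(0)\in P_i\}.$$
Hence a $\mu_m$ equivariant $\cH$ torsor is a $\mu_m$ equivariant $G$ bundle on $C$ with a reduction to $P_i$ of its fibre at each $z_i$.

An $\cH$ torsor is also the same thing as a $\Gamma_1$ equivariant $\cG$ torsor $\xi$ which is trivial \'etale locally on $C$. Indeed, both are twisted forms of an object whose sheaf of automorphisms is $\cH$. Local triviality means that the smooth map $(q_*\xi)^{\Gamma_1}\to C$ is surjective. This is an open condition in families because $C$ is proper. The correspondence is compatible with $\mu_m$, so the equivariant $\cH$ torsors form an open substack of $\cB_\cG$.

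Finally, the trivial $\mu_m$ equivariant $G$ bundle on $C$ is rigid, as $H^1(C,\fg\otimes\cO_C)=0$, and its automorphism group is $H$. The equivariant $\cH$ torsors with this underlying bundle therefore form an open substack isomorphic to $[X/H]$.
\end{proof}

\subsection{The ring of semi-invariants}

\begin{prp}\label{prp:cox}
Let $M$ be a product of weighted projective spaces, and let $\pi:X\dashrightarrow M$ be a rational map identifying $\C(M)$ with $\C(X)^H$. Assume that every prime divisor of $X$ dominates either $M$ or a prime divisor of $M$. Then statements $ii)$ and $iii)$ of Theorem \ref{teo:main} hold.
\end{prp}

\begin{proof}
The nonzero homogeneous elements of $R$, up to scalars, correspond to the $H$ stable effective divisors of $X$. Since $H$ is connected, the components of such a divisor are stable. Let $s_D\in R$ be an equation of the stable prime divisor $D$.

Write $M=M_1\times\dots\times M_q$ with well formed factors of positive dimension. Its class group is $\Z^q$ and its Cox ring is a polynomial ring $\C[y]$. Outside a subset of codimension two, $\pi$ is a morphism to the smooth locus of $M$. So we can pull back divisors, and we have an injective homomorphism $\pi^*:\C[y]\to R$.

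For a prime divisor $F$ of $M$ write
$$\pi^*F=\sum_{D\in\cD_F}e_DD,$$
where $\cD_F$ is the set of prime divisors dominating $F$. This set is not empty. Otherwise $H^0(M,\cO(nF))$ would embed in $H^0(X,\cO_X)=\C$ for all $n$, whereas a multiple of $F$ moves.

By Rosenlicht's theorem there is a dense stable open set $X'$ on which $\pi$ is a smooth morphism whose nonempty fibres are orbits. The stable prime divisors meeting $X'$ are the closures of the preimages of the prime divisors of $\pi(X')$, and they have $e_D=1$. Let $\cF$ be the finite set of those $F$ for which some $D\in\cD_F$ is disjoint from $X'$. For $F\notin\cF$, the divisor $\pi^*F$ is prime. Let $\cD$ consist of the stable prime divisors which dominate $M$ or a member of $\cF$. This set is finite too. After rescaling the $f_F$ we have
\begin{equation}\label{eq:rel}
\pi^*f_F=\prod_{D\in\cD_F}s_D^{e_D}\qquad(F\in\cF).
\end{equation}

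Call $a\in\mathbb N^\cD$ \emph{reduced} if for each $F\in\cF$ there is $D\in\cD_F$ with $a_D<e_D$. Put $s^a=\prod s_D^{a_D}$. Every stable effective divisor has the form $\sum a_DD+\pi^*Z$ with $a$ reduced and $Z$ effective. So the reduced monomials $s^a$ span $R$ over $\C[y]$.

Suppose that $a$ and $b$ are reduced, that $f,g\in\C[y]$ are nonzero and homogeneous, and that $s^a\pi^*f$ and $s^b\pi^*g$ have the same degree. Their ratio is $\pi^*h$ for some $h\in\C(M)$. Therefore
$$\sum(a_D-b_D)D=\pi^*(\divi h+\divi g-\divi f).$$
Since $a$ and $b$ are reduced, the divisor in brackets can have neither a positive nor a negative coefficient. So $a=b$, and $f$ and $g$ have the same degree. We conclude that the reduced monomials are a basis of $R$ over $\C[y]$, and that
\begin{equation}\label{eq:comp}
\text{every nonzero homogeneous component of $R$ is }s^a\,\pi^*\C[y]_{\mathbf n}
\end{equation}
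for a unique reduced $a$ and a unique $\mathbf n\in\Z^q$.

The polynomials $f_F-\prod_{D\in\cD_F}x_D^{e_D}$ involve disjoint nonempty sets of the variables $x_D$, and their leading coefficients are units. So they form a regular sequence, and the quotient by them is free over $\C[y]$ on the reduced monomials. Together with \eqref{eq:rel} this proves $ii)$.

For $iii)$, replace $L$ by a power having a nonzero invariant section, with divisor $\sum z_DD$. Division by the powers of this section identifies $H^0(X,L^n)^H$ with the space of $h\in\C(M)$ such that $e_D\operatorname{ord}_F(h)+nz_D\geq0$ for all $F$ and all $D\in\cD_F$. This space is
$$H^0(M,\cO(\lfloor nZ\rfloor)),\qquad Z=\sum_F\Bigl(\min_{D\in\cD_F}\frac{z_D}{e_D}\Bigr)F.$$
The class of the effective rational divisor $Z$ is some $(n_1,\dots,n_q)$ with all $n_k\geq0$. The $\Proj$ of its section ring is the product of the $M_k$ with $n_k>0$.
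\end{proof}

\subsection{Proof of Theorem \ref{teo:main}}
Assume first that $\chi=0$. Lemma \ref{lem:open} applies, and $E$ has genus one by \eqref{eq:RH}. Let $\cB$ be the component of $\cB_\cG$ containing $[X/H]$, and let $M=\fc/W$ be the variety attached to it in Section \ref{sec:ell}. The stack $[X/H]$ is simply connected, because $X$ is simply connected and $H$ is connected. So Proposition \ref{prp:refl} gives $i)$ and shows that $M$ is a product of weighted projective spaces.

Proposition \ref{prp:div} gives $\C(M)=\C(X)^H$. It also shows that the stable prime divisors of $X$ satisfy the hypothesis of Proposition \ref{prp:cox}. A prime divisor which is not stable dominates $M$, since the divisor of an invariant function is stable. Statements $ii)$ and $iii)$ follow.

Now assume that $\chi>0$. If $s=0$, or if $m=1$ and $s\leq2$, there are finitely many orbits by the Bruhat decomposition. In the other cases Lemma \ref{lem:open} applies with $E=\PP^1$. A $\cG$ torsor on $\PP^1$ is determined by its adjoint torsor, since the finite centre of $\cG$ has no $H^1$. By Grothendieck's classification \cite{Gr} there are therefore countably many $\cG$ torsors.

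If $\xi$ has an equivariant structure, all such structures are classified by $H^1(\Gamma,\Aut(\xi))$. This set is finite, because the vanishing of $H^1(\Gamma,\Lie\Aut(\xi))$ makes each orbit in the variety of cocycles open. So $H$ has countably many orbits in $X$. Every irreducible stable subvariety then has a dense orbit, and the number of orbits is finite by Noetherian induction. Proposition \ref{prp:cox} now applies with $M$ a point and $\cF$ empty. \hfill$\Box$

\medskip

For $m=1$, formula \eqref{eq:comp} has the following meaning. Let $V_\lambda$ denote the simple $G$ module of highest weight $\lambda$.

\begin{cor}\label{cor:mult}
Let $m=1$ and $\chi\geq0$, and let $a_{k0},a_{k1},\dots$ be the weights of $M_k$. If each $\lambda_i$ is a dominant character of $P_i$, then $\dim(V_{\lambda_1}\otimes\dots\otimes V_{\lambda_s})^G$ is either zero or a coefficient of the series
$$\prod_{k,j}\bigl(1-t_k^{a_{kj}}\bigr)^{-1}.$$
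\end{cor}

\begin{oss}
When $\chi=0$ the argument describes all the orbits, and not only the general ones. By Lemma \ref{lem:strata} and Proposition \ref{prp:ss}, $X$ is a finite disjoint union of smooth stable subvarieties. Each of them has an invariant equidimensional map to a finite quotient of an abelian variety, with finitely many orbits in every fibre.
\end{oss}

\begin{oss}
The simplest example is $SL_2$ acting on $(\PP^1)^4$. Here $M=\PP^1$, the set $\cF$ has three elements, and the relations in $ii)$ are
$$x_{12}x_{34}=y_0,\qquad x_{14}x_{23}=y_1,\qquad x_{13}x_{24}=y_0+y_1.$$
Eliminating $y_0$ and $y_1$ gives the Pl\"ucker relation.
\end{oss}

\section{The wild types}

In this section $m=1$. We show that the inequalities in Theorem \ref{teo:main} cannot be weakened. The singularity used for this is familiar from moduli of wild quivers (compare \cite{Do}).

\begin{teo}\label{teo:wild}
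Fix integers $p_1,\dots,p_s\geq2$ with $\chi\leq0$. There are a group $G$ and parabolic subgroups $P_i$, with unipotent radicals of class $p_i-1$, such that $G$ has infinitely many orbits in $X$. If $\chi<0$, they can be chosen so that $R$ is not a complete intersection and some nonempty GIT quotient of $X$ is not a product of weighted projective spaces.
\end{teo}

\begin{proof}
Let $n$ be a common multiple of the $p_i$. Let $X_n$ be the variety of $s$-tuples of flags
$$0=V^i_0\subset V^i_1\subset\dots\subset V^i_{p_i}=\C^n,\qquad\dim V^i_j=jn/p_i.$$
Then $\dim X_n=n^2+a$, where $a=-n^2\chi/2$. As $a\geq0$, the group $SL_n$ has infinitely many orbits.

Assume that $\chi<0$, and choose $n$ with $a\geq3$. Polarize $X_n$ and $X_{2n}$ by giving each Pl\"ucker line bundle of the $i$-th flag a weight proportional to $1/p_i$. We claim that a general point of $X_n$ is stable.

For a subspace $U\subset\C^n$ of dimension $k$, with $0<k<n$, put
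$$k_{ij}=\dim\,(U\cap V^i_j)/(U\cap V^i_{j-1}),\qquad l_{ij}=n/p_i-k_{ij},\qquad l=n-k.$$
By the Hilbert--Mumford criterion, stability means that for all such $U$
$$w(U):=\sum_{i,j}\frac{p_i+1-2j}{p_i}\,k_{ij}<0.$$
Set $c_i=\sum_{j<j'}k_{ij}l_{ij'}$ and $c_i'=\sum_{j>j'}k_{ij}l_{ij'}$. The flags in the given position with respect to a fixed $U$ have codimension $c_i$. So if a general point of $X_n$ admits such a subspace, then $kl\geq\sum c_i$. By the Cauchy--Schwarz inequality $\sum_jk_{ij}l_{ij}\leq kl/p_i$, and hence $c_i+c_i'\geq kl(1-1/p_i)$. Also $\sum(c_i-c_i')=n\,w(U)$. It follows that
$$2kl\geq2\sum c_i\geq kl(2-\chi)+n\,w(U).$$
Thus $w(U)\leq kl\chi/n<0$, which proves the claim.

The stable quotient of $X_n$ has dimension $a+1$, so we can choose two nonisomorphic stable points $x'$ and $x''$. Their direct sum $x\in X_{2n}$ has a closed orbit in the semistable locus. There is no nonzero morphism between $x'$ and $x''$, and their endomorphisms are scalars. So the stabilizer of $x$ in $SL_{2n}$ consists of the pairs of scalars $(b',b'')$ with $(b'b'')^n=1$.

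The normal space to the orbit is the sum of a trivial representation and of the weight spaces for $b'/b''$ and $b''/b'$. Each of these two has dimension $\dim X_n-n^2=a$. By Luna's slice theorem \cite{Lu}, the GIT quotient is \'etale locally the product of a smooth variety and of the cone $Z$ of $a\times a$ matrices of rank at most one. This product has a small resolution, so it is not a quotient singularity. A product of weighted projective spaces has only quotient singularities, and the assertion about the GIT quotient follows.

For the ring, choose an invariant section $f$ of a power of the polarization with $f(x)\neq0$. Then $\Spec R(X_{2n})_f$ is a torus bundle over the affine open set $\{f\neq0\}$ of $X_{2n}$. The stabilizer of $x$ acts on the fibre over $x$ through a finite group, since $(b,b^{-1})$ acts trivially on the determinants of all the subspaces in the flags. So a point $\hat x$ of this fibre has a closed orbit, and its stabilizer contains all the elements $(b,b^{-1})$. The slice at $\hat x$ differs from the slice at $x$ by a trivial summand. Hence $\Spec R$ is also \'etale locally the product of $Z$ and a smooth variety at the image of $\hat x$. The cone $Z$ has codimension $(a-1)^2$, while its ideal needs $\binom a2^2$ generators. Since $a\geq3$, it is not a complete intersection, and neither is $R$.
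\end{proof}

\end{document}
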